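\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{{\rm vr}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\proof{\noindent{\bf Proof.}\ \ }
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Cubic Projections and Sections of Bodies with Large Volume Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\R^n$ be a symmetric convex body whose volume ratio is $a$ times smaller than that of the cube. We prove that for every $0<\e<1$, $D$ has a projection of rank at least $(1-\e)n$ within distance $C\e^{-1/2}a^{1/\e}$ of a cube. Up to the absolute constant, this is the best dimension-free bound for all $a>1$ and all $\e$. We also prove that $D$ has a section of dimension at least $\sqrt n$ within distance $Ca$ of a cube, which removes the logarithm from a theorem of Rudelson and Vershynin.
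\end{abstract}

\section{Introduction}

This article determines how close to a cube the large projections of a convex body can be made, given its volume ratio. The volume ratio of a symmetric convex body $D\subset\R^n$ is $\vr(D)=(|D|/|\mathcal E|)^{1/n}$, where $\mathcal E$ is the John ellipsoid of $D$. Ball \cite{B} proved that it is largest for the cube. We put
$$
a(D)=\frac{\vr(B_\infty^n)}{\vr(D)}.
$$
Thus $1\le a(D)\le\sqrt n$, and $a(D)$ is of the order of $\sqrt n/\vr(D)$.

Mendelson and Vershynin \cite{MV} showed that if $a(D)\le a$, where $a\ge2$, then $D$ has a projection of rank $cn/\log a$ within Banach--Mazur distance $Ca$ of a cube, and a projection of rank $cn$ within distance $Ca^2$. The strongest dimension-free estimate we know of comes from a later theorem of Vershynin \cite{V2}, a volumetric relative of the isomorphic Sauer--Shelah lemma of Szarek and Talagrand \cite{SzT}.

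\begin{Theorem}\label{thm:V} \cite{V2}
Let $K\subset B_\infty^n$ be convex and symmetric with $|K|\ge\theta2^n$, and let $1\le m\le n$ be an integer. Then there is a set $\sigma$ of more than $n-m$ coordinates such that
$P_\sigma K\supset\frac m{6n}\theta^{1/m}B_\infty^\sigma$.
\end{Theorem}

Since we need the strict inequality on $|\sigma|$, let us recall the deduction. By \cite[Section 2]{V2}, a convex set contains at most as many integer points as its coordinate projections, including the trivial one, contain integer cells. Averaging over the translates of $K/t$ gives $\theta\le\sum(t/2)^{n-|\sigma|}$, where the sum is over the sets $\sigma$ with $P_\sigma K\supset\frac t2B_\infty^\sigma$. For $t=\frac m{3n}\theta^{1/m}$, the sets with $|\sigma|\le n-m$ contribute at most $\sum_{j\ge m}(ent/2m)^j<\theta$.

By the Dvoretzky--Rogers lemma \cite{DR}, there are $y_1,\dots,y_n\in D^\circ$ with
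\begin{equation}\label{eq:DR}
|\det(y_1,\dots,y_n)|\cdot|D|\ge\Big(\frac2{\sqrt e\,a(D)}\Big)^n .
\end{equation}
Hence Theorem \ref{thm:V} yields a projection of rank at least $(1-\e)n$ within distance
\begin{equation}\label{eq:old}
C\e^{-1}\big(\sqrt e\,a(D)\big)^{1/\e}
\end{equation}
of a cube. Our main result replaces the factor $\e^{-1}e^{1/(2\e)}$ by $\e^{-1/2}$.

\begin{Theorem}\label{thm:main}
For every symmetric convex body $D\subset\R^n$ and every $0<\e<1$ there is a projection $P$ of rank $k\ge(1-\e)n$ such that
$$
d(PD,B_\infty^k)\le\frac C{\sqrt\e}\,a(D)^{1/\e},
$$
where $C$ is an absolute constant.
\end{Theorem}

This estimate is sharp in both parameters simultaneously.

\begin{Theorem}\label{thm:sharp}
Let $a>1$ and $0<\e<1$. For every $n\ge n_0(a,\e)$ there is a symmetric convex body $D\subset\R^n$ with $a(D)\le a$ such that every projection $P$ of rank $k\ge(1-\e)n$ satisfies
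$$
d(PD,B_\infty^k)\ge\frac c{\sqrt\e}\,a^{1/\e},
$$
where $c>0$ is an absolute constant.
\end{Theorem}

The two results of \cite{MV} are the cases $1/\e=1+1/\log a$ and $\e=1/2$ of Theorem \ref{thm:main}. By Theorem \ref{thm:sharp}, the logarithm in the first of them is necessary. At the other end of the scale, if $a(D)\le1+\e$ then removing $\e n$ dimensions brings $D$ within distance $C/\sqrt\e$ of a cube. This is a dimension-free, isomorphic form of stability in Ball's theorem. For almost isometric stability with constants depending on $n$, see \cite{BFH}.

Our last result concerns sections. By the work of Rudelson \cite{R} and Vershynin \cite{V1}, if $a(D)\le a$ then $D$ has a section of dimension $c(a)\sqrt n$ within distance $C(a)\log n$ of a cube. In a related trichotomy, Stavrakakis \cite{St} obtains cubic sections with distortion of order $\sqrt{\log n}$. Whether a logarithm is needed is left open in \cite[Section 2]{MV}. Using the optimal mean width estimate of Bizeul \cite{Bi}, we show that it is not.

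\begin{Theorem}\label{thm:sections}
Every symmetric convex body $D\subset\R^n$ has a central section of dimension at least $\sqrt n$ within distance $Ca(D)$ of a cube, where $C$ is an absolute constant.
\end{Theorem}

Coordinate projections do not suffice for Theorem \ref{thm:main}. Indeed, for $\e\le1/2$ and large $n$, a coordinate projection of codimension $\e n$ of $B_\infty^n\cap\{|\sum x_i|\le\sqrt n\}$ contains $tB_\infty^\sigma$ only if $t\le C\e$. We proceed instead in three steps. In Section \ref{sec:measure} we construct a smooth measure, which attaches to $D$ an effective number $N$ of bad directions. In Section \ref{sec:sketch} we obtain a cube by factoring out $CN$ directions. In Section \ref{sec:proj} we restore all but $\e n$ of them. The last step loses a power of $N/\e n$, but the first gains an exponential of this ratio.

We close with notation. The letters $c,C,C_1,\dots$ stand for positive absolute constants, not necessarily the same at each occurrence. We write $[n]=\{1,\dots,n\}$, $x_I$ for the restriction of $x$ to $I$, $h_K$ for the support function, $\NN(K,L)$ for the covering number, and $W_2$ for the quadratic transportation distance. The random vector $\zeta$ is uniform in $B_\infty^n$, and $\xi=(\xi_i)$ is a vector of independent random signs. The classical inequalities that we use by name can be found in \cite{AGM,LT}.

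\section{A measure adapted to John's position}\label{sec:measure}

Assume that $B_2^n$ is the John ellipsoid of $D$. Then
$$
|D|=2^ne^{-\Delta},\qquad \Delta=n\log a(D),
$$
and there are unit vectors $u_j\in D^\circ$ and weights $c_j>0$ with $\sum c_ju_j\otimes u_j=\Id$. In particular $\sum c_j=n$. Put $\chi(t)=(1-t^2)_+^2$.

\begin{Proposition}\label{prop:measure}
There are an absolute constant $s\ge4$ and vectors $y_1,\dots,y_n\in D^\circ$ with the following properties. Let $Ux=(\ip x{y_i})_{i\le n}$ and $\Gamma=\Id-U^*U$. Then
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_j b_jv_j\otimes v_j,\qquad v_j\in2D^\circ,\quad b_j\ge0,\quad\sum_j b_j\le3n,
\end{equation}
and the probability measure $\nu$ with density proportional to $e^{-s\|x\|_2^2/2}\prod_i\chi(\ip x{y_i})$ satisfies
$$
\nu(D)\ge\exp(-\Delta+c\,\tr\Gamma).
$$
\end{Proposition}

It is essential that the coefficient of $\Delta$ is exactly one. The proof uses the following form of Kanter's comparison \cite{K}. An even probability density $\rho'$ on $\R$ is {\em more peaked} than $\rho$ if it gives at least as much mass to every interval $[-t,t]$. This is the case when $\rho'/\rho$ is non-increasing in $|t|$.

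\begin{Lemma}\label{lem:peak}
Let $f$ be an even, log-concave, compactly supported function on $\R^n$. Let $\rho_i,\rho_i'$ be even log-concave probability densities on $\R$, with $\rho_i'$ more peaked than $\rho_i$. Then for any vectors $y_i$,
$$
\int f(x)\prod_i\rho_i'(\ip x{y_i})\,dx\ge\int f(x)\prod_i\rho_i(\ip x{y_i})\,dx .
$$
\end{Lemma}

\proof Replace the factors one at a time. By Pr\'ekopa's theorem, a one-dimensional marginal of an even log-concave function is a mixture of uniform measures on symmetric intervals.
\endproof

Set $r_{jl}=\ip{u_j}{u_l}$, so that $\sum_lc_lr_{jl}^2=1$. The distance of John's decomposition from an orthonormal basis is measured by
$$
\Theta=\sum_jc_j\beta_j,\qquad\text{where}\quad\beta_j=\sum_lc_lr_{jl}^2(1-r_{jl}^2)\le1 .
$$
For $s\ge0$, let $\rho_s(t)=Z_s^{-1}e^{-st^2/2}1_{[-1,1]}(t)$, normalized to be a probability density.

\begin{Lemma}\label{lem:gain}
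For every $s\ge2$,
$$
H(s):=\log\Big(Z_s^{-n}\int_De^{-s\|x\|_2^2/2}dx\Big)\ge-\Delta+c\Theta .
$$
\end{Lemma}

\proof Let $x$ have density proportional to $e^{-s\|x\|_2^2/2}1_D$, and put $x_j=\ip x{u_j}$. By Pr\'ekopa's theorem, $x_j$ has density $\rho_se^{-V}/Z$, where $V=V_j$ is even and convex and $V(0)=0$. Thus $|x_j|$ is stochastically dominated by the modulus of a variable with density $\rho_s$, and the monotone coupling gives
$$
\delta_j:=\int t^2\rho_s(t)\,dt-\E x_j^2\ge W_2^2(x_j,\rho_s)\ge0 .
$$
We have $H(0)=-\Delta$ and $H'(s)=\frac12\sum c_j\delta_j$. So it suffices to prove that $\Theta\le C\sum c_j\delta_j$ for $1\le s\le2$.

For $|t|<1$, let $\pi_t$ be the law of $x-x_ju_j$ given $x_j=t$. Up to an additive constant, its entropy relative to $e^{-s\|z\|_2^2/2}dz$ on $u_j^\perp$ is $V(t)$. This is the least relative entropy of a probability measure on the corresponding section of $D$. Relative entropy is $s$-convex along $W_2$-geodesics \cite[Chapter 9]{AGS}, and the midpoint of $\pi_t$ and $\pi_{t'}$ is supported in the section at height $(t+t')/2$. Therefore
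\begin{equation}\label{eq:fibres}
W_2^2(\pi_t,\pi_{t'})\le4V(t)+4V(t')-8V\Big(\frac{t+t'}2\Big)\le4V(t)+4V(t').
\end{equation}

We first claim that there is an absolute constant $0<\kappa\le1/10$ with the following property. If $\delta_j\le\kappa^2$ and a unit vector $\theta$ makes an angle $\varphi$ with $u_j$, then
\begin{equation}\label{eq:angle}
|\sin2\varphi|\ge1/10\quad\Longrightarrow\quad W_2(\ip x\theta,\rho_s)>2\kappa .
\end{equation}
Otherwise take counterexamples, in any dimensions, with $\kappa\to0$. Write $\theta=u_j\cos\varphi+\theta'\sin\varphi$ with $\theta'\perp u_j$. The pairs $(x_j,\ip x{\theta'})$ are even and log-concave, with variances at most one. Along a subsequence they converge in law to a pair $(X,Y)$, while $s$ and $\varphi$ converge too. Both $X$ and $X\cos\varphi+Y\sin\varphi$ have density $\rho_s$. Weakly convergent log-concave densities converge locally uniformly inside the limiting support, so $V\to0$ locally uniformly on $(-1,1)$. By \eqref{eq:fibres}, $X$ and $Y$ are independent. Hence the support of $Y\sin\varphi$ is $[-b,b]$ with $b=1-|\cos\varphi|>0$, and by log-concavity this variable has a bounded density. Since $\cos\varphi\ne0$, it follows that $\P\{X\cos\varphi+Y\sin\varphi>1-h\}=O(h^2)$ as $h\to0$. This is false for $\rho_s$, and \eqref{eq:angle} is proved.

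Call $j$ {\em good} if $\delta_j\le\kappa^2$. In the identity
$$
\delta_j=\frac1{2Z}\iint(t^2-t'^2)\big(e^{-V(t')}-e^{-V(t)}\big)\rho_s(t)\rho_s(t')\,dt\,dt'
$$
the integrand is nonnegative. If $|t'|\le|t|/2$, then $V(t')\le V(t)/2$, and so $e^{-V(t')}-e^{-V(t)}\ge\frac12V(t)e^{-V(t)}$. Consequently
$$
\delta_j\ge c\,\E\,|x_j|^3V(x_j)\ge c\,\E|x_j|^3\,\E V(x_j).
$$
For good $j$ we have $\E x_j^2\ge c$, and thus $\E V(x_j)\le C\delta_j$. Let $R_j$ be the reflection in $u_j^\perp$. Using \eqref{eq:fibres} with $t'=-t$, we obtain a random vector $z_j\perp u_j$ such that $R_jx+z_j$ has the law of $x$ and $\E\|z_j\|_2^2\le C\delta_j$.

Let $P_{jl}$ be the orthogonal projection onto the span of $u_j$ and $u_l$, and put $d_{jl}^2=\E\|P_{jl}z_j\|_2^2$. Since $\|P_{jl}z_j\|_2^2\le\ip{z_j}{u_l}^2+r_{jl}^2\|z_j\|_2^2$, we have
\begin{equation}\label{eq:djl}
\sum_lc_ld_{jl}^2\le2\E\|z_j\|_2^2\le C\delta_j .
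\end{equation}

Suppose that $j$ and $l$ are good and $r_{jl}=\cos\alpha\notin\{0,\pm1\}$. By \eqref{eq:angle}, $|\sin2\alpha|<1/10$. The rotation $R_lR_j$ moves the planar law of $P_{jl}x$ by at most $d_{jl}+d_{lj}$ in $W_2$. This law is even, so the same holds for the rotation by the angle $\alpha'\equiv2\alpha\pmod\pi$ with $0<|\alpha'|<0.11$. Iterate this rotation $k=\lceil1/(2|\alpha'|)\rceil$ times, and apply \eqref{eq:angle} with $\varphi=k|\alpha'|\in[0.5,0.61]$. We get $2\kappa\le\kappa+k(d_{jl}+d_{lj})$, whence
$$
4r_{jl}^2(1-r_{jl}^2)\le|\alpha'|^2\le\kappa^{-2}(d_{jl}+d_{lj})^2 .
$$
By \eqref{eq:djl}, the pairs of good indices contribute at most $C\sum c_j\delta_j$ to $\Theta$. The other pairs contribute at most $2\sum_{j\ \rm not\ good}c_j\le2\kappa^{-2}\sum c_j\delta_j$.
\endproof

\begin{Lemma}\label{lem:cluster}
There are $y_1,\dots,y_n\in D^\circ$ for which \eqref{eq:Gamma} holds and $\tr\Gamma\le C\Theta$.
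\end{Lemma}

\proof Write $c(A)=\sum_{l\in A}c_l$. Go through the indices in increasing order of $\beta_j$. If $j$ has not been assigned yet, call it a {\em center}, and assign to it the set $A_j$ of all unassigned $l$ with $r_{jl}^2\ge0.64$. For a center $j$, let $E_j$ be the set of all $l$ with $r_{jl}^2\ge0.9$, and put $\mu_j=\sum_{l\in E_j}c_lr_{jl}^2$. The sets $E_j$ are disjoint, by the triangle inequality for angles. Directly from the definitions,
$$
\sum_{\rm centers}\beta_jc(A_j)\le\Theta,\quad c(A_j)\le1+2\beta_j,\quad c(A_j\setminus E_j)\le\frac{\beta_j}{0.09},\quad1-10\beta_j\le\mu_j\le1 .
$$
Let $J$ be the set of centers with $\beta_j\le0.01$. For $j\in J$,
$$
0.9\beta_j\le\beta_jc(E_j)\le\beta_jc(A_j)+0.01\,c(E_j\setminus A_j).
$$
Each element of $E_j\setminus A_j$ lies in $A_{j'}\setminus E_{j'}$ for an earlier center $j'\in J$. Summing over $j$, we obtain $\sum_J\beta_j\le2\Theta$. Moreover,
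$$
|J|\ge\sum_J(c(A_j)-2\beta_j)\ge n-104\Theta .
$$

For $j\in J$ put $y_j=(1+\beta_j)^{-1}\sum_{l\in E_j}c_lr_{jl}u_l$. Then $y_j\in D^\circ$, because $|r|\le r^2+r^2(1-r^2)$ when $0.9\le r^2\le1$. Also $\|y_j\|_2^2\ge\ip{y_j}{u_j}^2\ge1-22\beta_j$, and
$$
\sum_{l\in E_j}c_lu_l\otimes u_l-y_j\otimes y_j=\sum_{l\in E_j}c_l(u_l-r_{jl}y_j)^{\otimes2}+(1+2\beta_j-\mu_j)\,y_j\otimes y_j .
$$
The last coefficient lies in $[0,0.12]$. In particular $\sum_Jy_j\otimes y_j\le\Id$, so $|J|\le2n$. Discard some of the $y_j$, or add zero vectors, to obtain exactly $n$ vectors. The last identity gives \eqref{eq:Gamma}, where the $v_j$ include the discarded vectors and the $u_l$ with $l\notin\bigcup_JE_j$. Finally, $\tr\Gamma=\sum_{i\le n}(1-\|y_i\|_2^2)\le44\Theta+104\Theta$.
\endproof

\proofof{Proposition \ref{prop:measure}} Take the vectors of Lemma \ref{lem:cluster}. Let $G$ be a centered gaussian vector with covariance $\Id/s$, let $q(\theta)=\E\chi(\sqrt\theta\,G_1)$, and let $\rho$ be the probability density proportional to $e^{-st^2/2}\chi(t)$. The density of $\nu$ is proportional to
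\begin{equation}\label{eq:f}
f(x)=e^{-s\ip{\Gamma x}x/2}\prod_i\rho(\ip x{y_i}).
\end{equation}
As $\rho$ is more peaked than $\rho_s$, Lemma \ref{lem:peak} gives $\int_Df\ge e^{H(s)}$.

The gaussian Brascamp--Lieb inequality states that
$\E\prod f_i(\ip G{w_i})^{\theta_i}\le\prod(\E f_i(G_1))^{\theta_i}$
whenever $f_i\ge0$, $\theta_i\ge0$, and the unit vectors $w_i$ satisfy $\sum\theta_iw_i\otimes w_i\le\Id$. Apply it with $\theta_i=\|y_i\|_2^2\le1$, and use that $\chi^{1/\theta_i}\le\chi$. Since $q(0)=1$ and $-2/s\le q'\le0$, for $s\ge4$ we get
$$
\int_{\R^n}f=q(1)^{-n}\,\E\prod_i\chi(\ip G{y_i})\le\prod_i\frac{q(\theta_i)^{\theta_i}}{q(1)}\le\prod_ie^{8(1-\theta_i)/s}=e^{8\,\tr\Gamma/s}.
$$
Lemmas \ref{lem:gain} and \ref{lem:cluster} complete the proof, once $s$ is a large enough absolute constant.
\endproof

From now on $s$, $\rho$ and $\nu$ are fixed, and $\lambda=4\rho(0)\ge2$. The restriction of $\nu$ to a symmetric convex body is log-concave relative to the law of $G$. After normalization, its covariance is therefore at most $\Id/s$.

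We need two more properties of $\nu$. The first adapts the shift argument from the usual proof of the dual Sudakov inequality \cite{LT}. Put
$$
W_m=\{z\in\R^n:\ \|Uz\|_\infty\le1/2,\ \|z\|_2^2\le m\}.
$$

\begin{Lemma}\label{lem:nu}
Let $E\subset\R^n$ be a symmetric convex body.

(i) For every $m>0$, \ $\NN(W_m,2E)\le e^{Cm}/\nu(E)$.

(ii) If $N\ge\max(1,\tr\Gamma)$ and $\nu(\lambda E)\le e^N\nu(E)$, then $\E\,\dist^2(\zeta,\lambda UE)\le CN$.
\end{Lemma}

\proof (i) Let $z\in W_m$ and $v=Uz$. With $f$ as in \eqref{eq:f},
$$
\sqrt{f(x+z)f(x-z)}=f(x)\,e^{-s\|z\|_2^2/2}\prod_i\psi_i(\ip x{y_i}),
$$
where, for $|t|<1$,
$$
\psi_i(t)=\Big(1-\frac{v_i^2}{(1-t)^2}\Big)_+\Big(1-\frac{v_i^2}{(1+t)^2}\Big)_+ .
$$
The functions $\psi_i$ are even and log-concave. Since $\rho$ vanishes quadratically at $\pm1$ and $|v_i|\le1/2$, we have $\int\rho\psi_i\ge\max(c,1-Cv_i^2)\ge e^{-C_1v_i^2}$. By symmetry, the arithmetic--geometric mean inequality and Lemma \ref{lem:peak},
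$$
\nu(E+z)=\tfrac12\big(\nu(E+z)+\nu(E-z)\big)\ge e^{-Cm}\nu(E).
$$
It remains to take a maximal family of disjoint translates $E+z$ with $z\in W_m$.

(ii) Let $f_v(x)=1_{\lambda E}(x)e^{-s\ip{\Gamma x}x/2}\prod_i\rho(\ip x{y_i}-v_i)$ and $\Psi(v)=\int f_v$. Then $\Psi$ is even. If $x,x'\in\lambda E$ then $(x-x')/2\in\lambda E$, so the gaussian factor of $\rho$ gives
$$
\sqrt{f_v(x)f_{-v}(x')}\le f_0\Big(\frac{x+x'}2\Big)\,e^{-s\,\dist^2(v,\lambda UE)/2}.
$$
By the Pr\'ekopa--Leindler inequality, $\Psi(v)\le\Psi(0)e^{-s\,\dist^2(v,\lambda UE)/2}$.

Let $\tilde\rho$ be the convolution of $\rho$ with the uniform density on $[-1,1]$. The density $\lambda\tilde\rho(\lambda\,\cdot)$ gives $[-t,t]$ mass at least $\min(1,\lambda t/2)$, so it is more peaked than $\rho$. A change of variable, Lemma \ref{lem:peak}, Jensen's inequality and the covariance bound yield
$$
\E\Psi(\zeta)\ge\int_Ee^{-s\lambda^2\ip{\Gamma x}x/2}\prod_i\rho(\ip x{y_i})\,dx\ge e^{-\lambda^2\tr\Gamma/2}\int_Ef\ge e^{-CN}\Psi(0).
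$$
Thus $\dist(\zeta,\lambda UE)\le C_1\sqrt N$ with probability at least $e^{-C_1N}$. The claim follows from the gaussian concentration of Lipschitz functions of $\zeta$.
\endproof

\section{Sets close to a typical point of the cube}\label{sec:sketch}

In this section $N\ge1$ is an integer, and $K\subset\lambda B_\infty^n$ is a compact, convex, symmetric set such that
$$
\E\,\dist^2(\zeta,K)\le N .
$$
We put $\Omega_N=B_\infty^n\cap\sqrt NB_2^n$.

\begin{Proposition}\label{prop:quotient}
There are a set $I\subset[n]$ with $\min(n,N)\le|I|\le CN$ and an operator $L:\ell_\infty^I\to\ell_\infty^{I^c}$ of norm at most $C$, such that the map $Qx=x_{I^c}-Lx_I$ satisfies
$$
QK\supset c\sqrt{N/n}\,B_\infty^{I^c}\qquad\text{and}\qquad\ker Q\cap B_\infty^n\subset C(K+\Omega_N).
$$
\end{Proposition}

The main step is to enlarge $K$ by a zonotope with few generators. For a partition $\PP$ of a subset of $[n]$ and a choice of signs $\xi$, put
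$$
\|y\|_\PP=\sum_{B\in\PP}\|y_B\|_2,\qquad[y]_\PP=\sum_{B\in\PP}\Big|\sum_{i\in B}\xi_iy_i\Big| .
$$
The signed block sums form the count sketch of \cite{CCF}.

\begin{Lemma}\label{lem:zonotope}
Let $\PP_0$ be a partition of $[n]$ into $N$ blocks. There is a zonotope $Z=\sum_{k\le M}[-z_k,z_k]$ with $M\le CN$ such that $Z\subset C(K+\Omega_N)$ and
$$
\|y\|_{\PP_0}\le C\big(h_K(y)+h_Z(y)\big)\qquad\text{for all }y\in\R^n.
$$
\end{Lemma}

We prepare the proof with two combinatorial facts. The first is a weighted form of hashing with two choices (cf.\ \cite{PR}). The second is the expander estimate of Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS}, which we prove with the parameters we need.

\begin{Lemma}\label{lem:two}
Let $v\in\Omega_q$, and let $\PP_1,\PP_2$ be the partitions into fibres of two independent, uniformly random maps $f_1,f_2:[n]\to[q]$. With probability at least $0.9$,
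$$
\sum_i|v_iy_i|\le5\big(\|y\|_{\PP_1}+\|y\|_{\PP_2}\big)\qquad\text{for all }y .
$$
\end{Lemma}

\proof For $A\subset[q]$ of cardinality $t$, the sum of $v_i^2$ over the indices with $f_1(i),f_2(i)\in A$ has mean at most $t^2/q$. By Chernoff's inequality, it exceeds $20t$ with probability at most $(et/20q)^{20t}$. There are at most $(eq/t)^t$ such sets, so with probability at least $0.9$ this happens for no $A$. In that case, by the fractional form of Hall's theorem, each weight $v_i^2$ can be split between $f_1(i)$ and $f_2(i)$ so that no element of $[q]$ receives more than $20$. Split $v_i$ in the same proportions, and apply the Cauchy--Schwarz inequality in each block.
\endproof

\begin{Lemma}\label{lem:expander}
Let $T$ be a finite set, and let $d\ge2$, $q$, $k$ be positive integers with $21|T|d^2k\le q^2$. There are $d$ partitions $\PP$ of $T$, each with at most $q$ blocks, such that for all signs and all $y\in\R^T$, the sum of any $k$ of the numbers $|y_i|$ is at most
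$$
\frac1d\sum_\PP[y]_\PP+\frac8d\|y\|_1 .
$$
\end{Lemma}

\proof Take the fibres of $d$ independent random maps $T\to[q]$. A given set of $t$ points meets at most $(d-2)t$ blocks with probability at most $\binom{dt}{2t}(t/q)^{2t}$. Since $\sum_{1\le t\le2k}(e^3|T|d^2t/4q^2)^t<1$, we can fix the partitions so that this happens for no set of at most $2k$ points.

Order the points by decreasing $|y_i|$, and split them into consecutive groups $A_0,A_1,\dots$ of $k$ points, the last one possibly smaller. Call a pair $(i,B)$ with $i\in B$ a {\em repeat} if the block $B$ contains a point of $A_0$ preceding $i$, and give it weight $|y_i|$. The first $t$ points of $A_0$ produce at most $2t$ repeats. By summation by parts, the repeats in $A_0$ have total weight at most $2\|y_{A_0}\|_1$. A later group $A_j$ produces at most $4k$ repeats, each of weight at most $\|y_{A_{j-1}}\|_1/k$. Applying the triangle inequality in the blocks that meet $A_0$, we get
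$\sum_\PP[y]_\PP\ge(d-4)\|y_{A_0}\|_1-4\|y\|_1$.
\endproof

\proofof{Lemma \ref{lem:zonotope}} For a bounded symmetric set $Y$, put $b(Y)=\E\sup_{y\in Y}\ip\xi y$. Khintchine's inequality, and symmetrization and contraction over the independent blocks, give
\begin{equation}\label{eq:dev}
\frac{\|y\|_\PP}{\sqrt2}\le\E[y]_\PP\le\|y\|_\PP,\qquad\E\sup_{y\in Y}\big|[y]_\PP-\E[y]_\PP\big|\le4b(Y).
\end{equation}
If $\PP$ has at most $q$ blocks, then $\|y\|_\PP\le h_{\Omega_q}(y)$.

Let $\eta$ be the difference between $\zeta$ and its nearest point in $K$. It is a symmetric random vector with $\|\eta\|_\infty\le2\lambda$ and $\E\|\eta\|_2^2\le N$. Hence $Y_0=\{h_K+h_{\Omega_N}\le1\}$ satisfies $b(Y_0)\le2\,\E\sup_{Y_0}\ip\zeta y\le C$. Relabel the coordinates so that $\E\eta_i^2\le N/i$.

We use absolute constants $0<\delta<1$, $r$ and $l_0$, chosen in this order. The value of $\delta$ is specified at the end, the integer $r$ satisfies $24\lambda/\sqrt r\le\delta/2$, and $l_0\ge7$ is large in terms of $\delta$ and $r$. Let $(\bar\zeta,\bar\eta)$ be the sum of $r$ independent copies of $(\zeta,\eta)$, divided by $\sqrt r$. Then
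$$
\bar\zeta-\bar\eta\in\sqrt rK,\qquad\|\bar\eta\|_\infty\le2\lambda\sqrt r,\qquad\E\|\bar\eta\|_2^2\le N .
$$
Split $[n]$ into $T=\{i\le2^{l_0}N\}$ and the sets $T_l=\{2^{l-1}N<i\le2^lN\}$, $l>l_0$.

{\em Large errors.} If $|\bar\eta_i|>\delta$, then at least $12$ of the copies of $|\eta_i|$ exceed $\delta/(2\sqrt r)$. For $i\in T_l$ this has probability at most $(8r^2\delta^{-2}2^{-l})^{12}$. Put $k_l=\lfloor2^{-8l}N\rfloor$. By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:few}
|\{i\in T_l:|\bar\eta_i|>\delta\}|\le k_l\qquad\text{for all }l>l_0 .
\end{equation}
For each $l>l_0$ with $k_l\ge1$, apply Lemma \ref{lem:expander} to $T_l$ with $d=2^l$, $q=\lfloor4^{-l}N\rfloor$ and $k=k_l$. Let $X(y)$ be the sum over $l$ of the resulting averages $\frac1d\sum_\PP[y]_\PP$. It involves at most $N$ blocks in all. Choosing one partition for each $l$ shows that $X$ is itself an average of functions $[y]_\PP$ with at most $N$ blocks. By \eqref{eq:dev} for $Y_0$, we can fix its signs so that $X\le C(h_K+h_{\Omega_N})$.

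When \eqref{eq:few} holds, we have for all $y$
$$
\ip{\bar\eta}y\le2\lambda\sqrt r\,\big(\|y_T\|_1+X(y)\big)+\sum_iv_i|y_i|,
$$
where $v_i=\min(|\bar\eta_i|,\delta)+16\lambda\sqrt r\,2^{-l}$ on $T_l$, and $v_i=0$ on $T$.

{\em Small errors.} Let $q=\lceil N/\delta^2\rceil$. If $\|\bar\eta\|_2\le4\sqrt N$, then $v\in5\delta\,\Omega_q$, because $l_0$ is large. By Lemma \ref{lem:two} and Fubini's theorem, we can fix partitions $\PP_1,\PP_2$ with at most $q$ blocks such that, with probability at least $0.8$ over $\bar\eta$,
$$
\sum_iv_i|y_i|\le25\delta\,|||y|||\quad\text{for all }y,\qquad\text{where }|||y|||=\sum_{j=0}^2\|y\|_{\PP_j}.
$$

{\em Choice of the signs.} Let $Y_1$ be the unit ball of the norm
$$
\|y\|_*=\sqrt r\,h_K(y)+2\lambda\sqrt r\,\big(\|y_T\|_1+X(y)\big)+25\delta\,|||y||| .
$$
We have shown that $\sup_{Y_1}\ip{\bar\zeta}y\le1$ with probability at least $0.7$. The vector $\bar\zeta$ is log-concave, and has independent symmetric coordinates with $\E|\bar\zeta_i|\ge c$. Borell's lemma and Jensen's inequality give $b(Y_1)\le C_1$, where $C_1$ does not depend on $\delta$, $r$ or $l_0$. By \eqref{eq:dev} for $Y_0$ and $Y_1$ and Markov's inequality, there are signs for $\PP_0,\PP_1,\PP_2$ such that for all $y$,
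$$
\frac{|||y|||}{\sqrt2}-36C_1\|y\|_*\le\sum_{j=0}^2[y]_{\PP_j}\le|||y|||+C\big(h_K(y)+h_{\Omega_N}(y)\big).
$$
Take $\delta$ so small that $900C_1\delta\le1/2$. The zonotope with support function
$h_Z(y)=\sum_{j=0}^2[y]_{\PP_j}+\|y_T\|_1+X(y)$
then has all the required properties.
\endproof

To turn the generators into a quotient map, we find $M$ coordinates that can be prescribed by points of $K$ supported in a small set.

\medskip
\proofof{Proposition \ref{prop:quotient}} Let $\ell$ be an even absolute constant, so large that the bound on $M$ in Lemma \ref{lem:zonotope} implies $1200^M\le2^{\ell N}$. If $n\le\ell N$, take $I=[n]$ and $Q=0$. Otherwise, let $\PP_0$ consist of $N$ blocks of almost equal size, and let $I$ meet each block in exactly $\ell$ points. By Lemma \ref{lem:zonotope}, $K+Z$ contains $c\sqrt{N/n}\,B_\infty^n$, as well as the cube $B=c\,\ell^{-1/2}B_\infty^I$.

Put $K_0=K\cap B$, and consider the convex symmetric set
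$$
A=\Big\{(v,t)\in B\times B_\infty^M:\ v-\sum_kt_kz_k\in K\Big\}.
$$
Its projection on the first factor is $B$. Its projection $A'$ on the second factor is covered by at most $1200^M$ translates of $A'/400$ with centers $t'\in A'$. For each center fix a point $(v',t')\in A$. Given $(v,t)\in A$, write $t=t'+t''/400$ with $(v'',t'')\in A$. Then $(v-v'-v''/400,0)\in3A$, so $v\in v'+3K_0+B/400$. It follows that
$$
|3K_0+B/400|\ge2^{-|I|}|B| .
$$
Apply Theorem \ref{thm:V} to $\frac14(3K_0+B/400)\subset B$, with $m=|I|/2$ and $\theta=8^{-|I|}$. As $M\le|I|/2$, there is a set $J\subset I$ of cardinality $M$ with $P_J(3K_0+B/400)\supset P_JB/192$. Subtracting support functions, we get $P_JK_0\supset cB_\infty^J$.

Index the generators of $Z$ by $J$, and define $Lx_I=(\sum_{k\in J}x_kz_k)_{I^c}$. The norm of $L$ is bounded, since $Z\subset C(K+\Omega_N)\subset C_1B_\infty^n$.

Write $v\in c\sqrt{N/n}\,B_\infty^n$ as $v=x+\sum t_kz_k$, with $x\in K$ and $|t_k|\le1$. Choose $x'\in CK_0$ with $x_k'=-t_k-x_k$ for $k\in J$. Then $Q(x+x')=v_{I^c}$, which proves the first inclusion. If $x\in\ker Q\cap B_\infty^n$, then $x-\sum_{k\in J}x_kz_k\in CB_\infty^I\subset C_1\Omega_N$, which proves the second.
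\endproof

\section{Cubic projections}\label{sec:proj}

\proofof{Theorem \ref{thm:main}} We keep the notation of Section \ref{sec:measure}. Put
$$
m=\lfloor\e n\rfloor+1\le n,\qquad N=\Big\lceil m+\tr\Gamma+\log\frac{\nu(\lambda D)}{\nu(D)}\Big\rceil .
$$
By Proposition \ref{prop:measure} and Lemma \ref{lem:nu}(i) for $E=\lambda D$,
\begin{equation}\label{eq:cover}
\NN(W_m,2\lambda D)\le\exp(\Delta-cN+Cm).
\end{equation}

{\em Step 1: additional functionals.} The map $U$ may be singular, so we supplement it using \eqref{eq:Gamma}. Put $\omega_j=\max(\|v_j\|_2,\sqrt{m/n})$, so that $\sum b_j\omega_j^2\le3N$. Let $p=24N$. Among the vectors $v_j/\omega_j$ and $0$, choose $w_1,\dots,w_p$, with repetitions allowed, to maximize the determinant of
$$
S=U^*U+\sum_{t\le p}w_t\otimes w_t .
$$
Let $P_0$ be the spectral projection of $\Gamma$ for the eigenvalues above $1/2$. Its rank is at most $2N$, and $U^*U+P_0\ge\Id/2$. In particular $\dim\ker U\le2N$, so $S$ is invertible.

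The $p\times p$ matrices with entries $\ip{S^{-1}w_t}{w_{t'}}$ and $\ip{(S+P_0)^{-1}w_t}{w_{t'}}$ lie between $0$ and $\Id$, and their difference has rank at most $2N$. The diagonal entries of the second are at most $2/3$. Hence the first has trace at most $2p/3+2N=3p/4$, and $\ip{S^{-1}w_t}{w_t}\le3/4$ for some $t$. Replacing this $w_t$ by $w=v_j/\omega_j$ multiplies the determinant by at least $\frac14(1+\ip{S^{-1}w}w)$. By maximality, $\ip{S^{-1}v_j}{v_j}\le3\omega_j^2$ for all $j$, and so
\begin{equation}\label{eq:trace}
\tr(S^{-1}\Gamma)\le9N .
\end{equation}

{\em Step 2: a cube of codimension $CN$.} Let
$$
D'=\{x\in D:|\ip x{w_t}|\le1\text{ for all }t\le p\}.
$$
Imposing the constraints one at a time and using the covariance bound, we get $\nu(D')\ge2^{-p}\nu(D)$. Thus $\nu(\lambda D')\le e^{25N}\nu(D')$. By Lemma \ref{lem:nu}(ii), Proposition \ref{prop:quotient} applies to $K=\lambda UD'$, with a constant multiple of $N$ in place of $N$. We obtain $I$ and $Q$ with $m\le|I|\le CN$ and
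\begin{equation}\label{eq:first}
QU(D')\supset c\sqrt{m/n}\,B_\infty^{I^c}.
\end{equation}
In particular, $F=\ker(QU)$ has dimension $d=|I|$.

{\em Step 3: a covering estimate in $F$.} Let $\mathcal F$ be the list of the $q=d+p$ functionals $y_i$ ($i\in I$) and $w_t$ ($t\le p$). They separate the points of $F$, because $S$ is invertible. Put
$$
T=\{x\in F:|\ip xf|\le1\text{ for all }f\in\mathcal F\},\qquad
W'=\{z:\|Uz\|_\infty\le1,\ \ip{Sz}z\le N\}.
$$
If $x\in T$, then $Ux\in\ker Q\cap CB_\infty^n$. By Proposition \ref{prop:quotient}, there is $x'\in CD'$ with $U(x-x')\in C\Omega_N$. Also $|\ip{x-x'}{w_t}|\le C$ for all $t$. Therefore $T\subset C(D+W')$.

By \eqref{eq:trace} and the dual Sudakov inequality, the ellipsoid $\{\ip{Sz}z\le N\}$ is covered by $e^{Cm}$ balls of radius $N/\sqrt m$ in the seminorm $\ip{\Gamma z}z^{1/2}$. Since $\|z\|_2^2=\|Uz\|_2^2+\ip{\Gamma z}z$, two points of $W'$ in the same ball differ by an element of $C(N/m)W_m$. Together with \eqref{eq:cover}, this gives
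\begin{equation}\label{eq:coverT}
\NN\big(T,\,C(N/m)(D\cap F)\big)\le\exp(\Delta-cN+Cm).
\end{equation}
Here we used that a translate of $D$ meets $F$ inside a translate of $2(D\cap F)$.

{\em Step 4: a cube in $F$.} Choose $f_1,\dots,f_d\in\mathcal F$ whose restrictions to $F$ have the largest determinant in absolute value, and use them as coordinates on $F$. In these coordinates $T=\{z\in\R^d:\|Hz\|_\infty\le1\}$, where all minors of the $q\times d$ matrix $H$ have modulus at most one. With $\Lambda=q/m$, the Cauchy--Binet formula gives
$$
\det(\Id+\Lambda^{-2}H^*H)\le\sum_j\binom qj^2\Lambda^{-2j}\le(1+1/\Lambda)^{2q}\le e^{2m}.
$$
Let $\gamma$ be the standard gaussian measure on $\R^d$, and let $\gamma'$ be the centered gaussian measure with covariance $(\Id+\Lambda^{-2}H^*H)^{-1}$. Comparing densities, $\gamma\ge e^{-m}\gamma'$. Under $\gamma'$, each coordinate of $Hz$ has variance at most $\Lambda^2$. By \v Sid\'ak's inequality, with $g$ standard normal,
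$$
\gamma(\Lambda^2T)\ge e^{-m}\,\P\{|g|\le\Lambda\}^q\ge e^{-Cm}.
$$
By \eqref{eq:coverT} and Anderson's inequality, the body $K_1=C(N/m)^3(D\cap F)$ satisfies
$$
\gamma(K_1)\ge\theta:=\exp(-\Delta+cN-Cm).
$$
The uniform density on $[-1,1]$ is more peaked than the standard normal one, so $|K_1\cap B_\infty^d|\ge\theta2^d$ by Lemma \ref{lem:peak}. Theorem \ref{thm:V} now gives $\sigma\subset[d]$ with $|\sigma|\ge d-m+1$ and
\begin{equation}\label{eq:second}
P_\sigma(D\cap F)\supset c\Big(\frac mN\Big)^4e^{cN/m}e^{-\Delta/m}B_\infty^\sigma\supset c_1e^{-\Delta/m}B_\infty^\sigma .
\end{equation}

{\em Step 5: joining the two cubes.} Put $\tau_i=1$ if $f_i$ is one of the $y$'s, and $\tau_i=\omega_j$ if $f_i=v_j/\omega_j$. Then $\tau_i\ge\sqrt{m/n}$ and $\tau_if_i\in2D^\circ$. Define
$$
\Phi x=\big(QUx,\ (\tau_i\ip x{f_i})_{i\in\sigma}\big)\in\R^k,\qquad k=n-d+|\sigma|\ge(1-\e)n .
$$
Then $\Phi D\subset CB_\infty^k$. Conversely, let $(v,v')\in\sqrt{m/n}\,B_\infty^k$. By \eqref{eq:first}, there is $x\in CD'$ with $QUx=v$. The numbers $v_i'/\tau_i-\ip x{f_i}$ are bounded by an absolute constant, by the definition of $D'$. By \eqref{eq:second}, they equal $\ip{x'}{f_i}$, $i\in\sigma$, for some $x'\in Ce^{\Delta/m}(D\cap F)$. Thus $\Phi(x+x')=(v,v')$. Any projection $P$ with the same kernel as $\Phi$ therefore satisfies
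$$
d(PD,B_\infty^k)\le C\sqrt{n/m}\;e^{\Delta/m}\le C\e^{-1/2}a(D)^{1/\e}.
$$
\endproof

The bodies that show sharpness are intersections of the cube with a cylinder.

\medskip
\proofof{Theorem \ref{thm:sharp}} Let $h=\lceil n^{3/4}\rceil$. By Kashin's theorem \cite{Ka}, for large $n$ there is a subspace $G$ of dimension $\lceil\e n\rceil+2h$ on which $\sqrt n\|y\|_2\le C_\e\|y\|_1$. Here $C_\e$ depends only on $\e$, and is absolute for $\e\le1/4$. Equivalently, $B=P_GB_\infty^n$ contains the Euclidean ball of $G$ of radius $\sqrt n/C_\e$.

There is an absolute constant $C_0$ such that $P_G\zeta\in C_0\sqrt\e\,B$ with probability at least $2/3$. For $\e\le1/4$ this follows from $\E\|P_G\zeta\|_2^2=\frac13\dim G$, and for $\e>1/4$ any $C_0\ge2$ will do. Put
$$
t=\min(1,2a^{-1/\e}),\qquad\tau=C_0\sqrt\e\,t,\qquad D=\{x\in B_\infty^n:P_Gx\in\tau B\}.
$$
For large $n$ we have $B_2^n\subset D\subset B_\infty^n$, so $B_2^n$ is the John ellipsoid of $D$. The density of $P_G\zeta$ decreases along rays, and $t>a^{-1/\e}$. Hence for large $n$,
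$$
a(D)^{-n}=\P\{P_G\zeta\in\tau B\}\ge\tfrac23\,t^{\dim G}\ge a^{-n}.
$$

Suppose that a projection of $D$ of rank $k\ge(1-\e)n$ is at distance $R$ from the cube. By duality, there are $y_1,\dots,y_k\in D^\circ$ with $h_D(\sum\alpha_iy_i)\ge\|\alpha\|_1/R$ for all $\alpha\in\R^k$. The body $D^\circ$ is the convex hull of $B_1^n$ and $\tau^{-1}(B_1^n\cap G)$. So $y_i=y_i'+y_i''$, where $\|y_i'\|_1\le1$ and $\|y_i''\|_2\le C_\e/(\tau\sqrt n)$. The operator $T\alpha=\sum\alpha_iy_i''$ has Hilbert--Schmidt norm at most $C_\e/\tau$.

The vectors $\alpha$ with $\sum\alpha_iy_i\in G$ form a space of dimension at least $2h$. It has a subspace $E$ of dimension $h$ on which $T$ has norm at most $C_\e/(\tau\sqrt h)$. Let $\alpha$ be an extreme point of $E\cap B_\infty^k$. At least $h$ of its coordinates equal $\pm1$, so $\|\alpha\|_2\le\|\alpha\|_1^{1/2}\le\|\alpha\|_1/\sqrt h$. For large $n$ it follows that
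$$
\|T\alpha\|_1\le\frac{C_\e\sqrt n}{\tau h}\|\alpha\|_1\le\|\alpha\|_1 .
$$
Since $h_D\le\tau\|\cdot\|_1$ on $G$, we conclude that $h_D(\sum\alpha_iy_i)\le2\tau\|\alpha\|_1$. Thus $R\ge1/(2\tau)\ge a^{1/\e}/(4C_0\sqrt\e)$.
\endproof

\section{Cubic sections}\label{sec:sections}

We use three known results. Call a symmetric convex body $K\subset\R^n$ isotropic if its uniform measure has identity covariance. Such a body is contained in $(n+1)B_2^n$.
\begin{itemize}
\item Bizeul \cite[Theorem 1.1]{Bi}: if $K$ is isotropic and $g$ is a standard gaussian vector, then $\E h_K(g)\le Cn\sqrt{\log n}$. See \cite{PP} for an independent estimate in another position.
\item Klartag and Lehec \cite{KL}: if $K$ is isotropic, then $|K|^{1/n}\ge c$.
\item Spielman and Srivastava \cite{SS}: if $P$ is an orthogonal projection of rank $k$ in $\R^n$, there is a set $\sigma$ of $\lfloor k/4\rfloor$ coordinates such that $\|P\alpha\|_2\ge\frac12\sqrt{k/n}\,\|\alpha\|_2$ for all $\alpha\in\R^\sigma$.
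\end{itemize}
The random selection below is Talagrand's method \cite{T}, on which \cite{V1} also relies. We combine it with the standard comparison of signed selectors with gaussian variables. At density $\delta$ this comparison gains a factor $\sqrt{\log(1/\delta)}$, which cancels the logarithm in the mean width.

\medskip
\proofof{Theorem \ref{thm:sections}} We may assume that $n$ is large and that $nD^\circ$ is isotropic. Write $a=a(D)$, and let $\|\cdot\|$ be the norm with unit ball $D$. By the facts above and Santal\'o's inequality,
$$
\|x\|\le2\|x\|_2,\qquad\E\|g\|\le C\sqrt{\log n},\qquad|D|^{1/n}\le C .
$$
Let $s_1\ge\dots\ge s_n$ be the singular values of the matrix whose columns are the vectors $y_i$ in \eqref{eq:DR}. Then $s_1\le2\sqrt n$ and $\prod s_k\ge(c/a)^n$. For a small enough $c_1$, there is $k\ge n^{3/4}$ with $s_k\ge c_1n/(ak)$. Indeed, otherwise
$$
\prod_k s_k\le(2a\sqrt n/c_1)^{n^{3/4}}(ec_1/a)^n,
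$$
which is impossible for large $n$, as $a\le\sqrt n$.

Apply the theorem of Spielman and Srivastava to the projection onto the first $k$ right singular vectors. We obtain a set $\sigma$ of cardinality $\lfloor k/4\rfloor$ such that
$$
\Big\|\sum_{i\in\sigma}\alpha_iy_i\Big\|_2\ge\beta\|\alpha\|_2,\qquad\text{where }\beta=\frac{c_1}{2a}\sqrt{\frac nk}.
$$
The biorthogonal vectors $x_i$, taken in the span of $(y_i)_{i\in\sigma}$, satisfy $\|\sum\alpha_ix_i\|_2\le\|\alpha\|_2/\beta$.

Let $(\delta_i)_{i\in\sigma}$ be independent $\{0,1\}$-valued variables with mean $\delta=2\sqrt n/|\sigma|\le Cn^{-1/4}$. Define $h$ by $\P\{|g_1|>h\}=\delta$, so that $h\ge c\sqrt{\log n}$. The variable $\xi_i\delta_i$ has the law of ${\rm sign}(g_i)1_{\{|g_i|>h\}}$. By symmetrization and two applications of the contraction principle,
\begin{align*}
\E\sup_{y\in D^\circ}\sum_{i\in\sigma}\delta_i|\ip{x_i}y|
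&\le\frac{2\delta\sqrt{|\sigma|}}\beta+2\,\E\Big\|\sum_{i\in\sigma}\xi_i\delta_ix_i\Big\|\\
&\le Ca+\frac2h\,\E\Big\|\sum_{i\in\sigma}g_ix_i\Big\|\le Ca+\frac{2\,\E\|g\|}{h\beta}\le C_1a .
\end{align*}
With probability at least $3/4$, at least $\sqrt n$ indices are selected. So there is a set $J\subset\sigma$ with $|J|\ge\sqrt n$ such that for all scalars,
$$
\max_{i\in J}|\alpha_i|\le\Big\|\sum_{i\in J}\alpha_ix_i\Big\|\le2C_1a\max_{i\in J}|\alpha_i| .
$$
The left inequality holds by biorthogonality, since $y_i\in D^\circ$.
\endproof

\noindent{\bf Remark.} For bounded $a(D)$, the dimension $\sqrt n$ is of the best possible order, by the example of Figiel and Johnson \cite{FJ} discussed in \cite[Section 2]{MV}. We do not claim that the linear dependence on $a(D)$ in Theorem \ref{thm:sections} is optimal.

\end{document}
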